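\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\opt}{\mathrm{OPT}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vin}{v_{\mathrm{in}}}
\newcommand{\vout}{v_{\mathrm{out}}}

\title{How Noisy is Noisy $k$-means++?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
In $\eps$-noisy $k$-means++, an adaptive adversary may change every $D^2$-sampling probability by a factor of $1\pm\eps$. With $r=(1+\eps)/(1-\eps)$, the best known bound on the expected approximation ratio is $5r^4(\ln k+2)$, due to \citet{shah}. We prove the bound
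\[
r^2(2\ln k+7).
\]
Its leading constant is optimal at $\eps=0$, and for every fixed $\eps<1$ it is within a factor $1+\eps$ of optimal: we construct instances with ratio $(2r^2/(1+\eps)-o(1))\ln k$.

We also determine the worst-case ratio up to absolute constants for all $k\ge2$ and all $0\le\eps\le1$ simultaneously. It is
\[
\Theta\bigl(\min\{r,k\}\cdot\min\{r,\ln k\}\cdot\ln k\bigr).
\]
In particular, it is $\Theta(k\ln^2k)$ at $\eps=1$, where the adversary may suppress points entirely.
\end{abstract}

\section{Introduction}

For a finite set $X\subset\R^d$ and a set of centers $C$, let
\[
\phi(X,C)=\sum_{x\in X}\min_{c\in C}\|x-c\|^2 .
\]
The $k$-means problem asks for $k$ centers attaining $\opt_k(X)=\min_{|C|=k}\phi(X,C)$. The $k$-means++ algorithm of \citet{av} draws one uniformly random center and then $k-1$ further centers, each from the $D^2$-distribution $p_C(x)=\phi(x,C)/\phi(X,C)$ of the current set $C$. Arthur and Vassilvitskii placed its worst-case expected approximation ratio between $2\ln k$ and $8(\ln k+2)$. The leading constant of the upper bound was lowered to $5$ by \citet{mrs} and to about $2.618$ by \citet{kn}. \citet{reddy} determined the ratio exactly. It is at least $2\Har_{k-1}+2$, with equality for $k\ge19$, where $\Har_m=\sum_{i=1}^m1/i$ and $\Har_0=0$.

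These results assume exact sampling. To model inexact implementations, \citet{bers} let an adversary perturb each probability by a factor of $1\pm\eps$; see Algorithm~\ref{alg:noisy}. Write $R_k(\eps)$ for the supremum of $\E[\phi(X,C_k)]/\opt_k(X)$ over all dimensions, all finite $X$ with $|X|>k$, and all adaptive adversaries. Throughout,
\[
\lambda:=1+\eps,\qquad r:=\frac{1+\eps}{1-\eps}\qquad(r=\infty\text{ if }\eps=1).
\]
For small constant $\eps$, \citet{bers} proved $R_k(\eps)=O(\log^2k)$. \citet{gor} improved this to $O(\log k)$ and asked whether the noise costs only a factor $1+O(\eps)$ over the classical analysis. \citet{shah} showed that it does, proving $R_k(\eps)\le8r^4(\ln k+2)$, and observed that $8$ can be replaced by $5$. This bound does not approach the true noiseless ratio as $\eps\to0$, and it leaves the correct dependence on $r$ open. Our main result addresses both points.

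\begin{theorem}[Main Theorem]\label{thm:main}
For every $k\ge2$ and $0\le\eps<1$,
\[
R_k(\eps)\le r^2\,(2\Har_{k-2}+5)\le r^2\,(2\ln k+7).
\]
\end{theorem}

The factor $r^2$ is necessary as long as $r\le\ln k$. Beyond that point the ratio grows linearly in $r$, until it saturates at $r\approx k$.

\begin{theorem}\label{thm:range}
There are absolute constants $c_1,c_2>0$ such that, for every $k\ge2$ and $0\le\eps\le1$,
\[
c_1\le\frac{R_k(\eps)}{\min\{r,k\}\cdot\min\{r,\ln k\}\cdot\ln k}\le c_2 .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For every fixed $0<\eps<1$,
\[
\liminf_{k\to\infty}\frac{R_k(\eps)}{\ln k}\ge r(1+r)=\frac{2r^2}{1+\eps}.
\]
\end{theorem}

\paragraph{Remark on the leading constant.}
Together with the lower bound of \citet{reddy}, Theorem~\ref{thm:main} gives $R_k(\eps)\le r^2(R_k(0)+3)$. Thus the question of \citet{gor} has a positive answer even when the benchmark is the true noiseless ratio, up to an additive $3$. As $k\to\infty$, the ratio $R_k(\eps)/R_k(0)$ lies asymptotically between $1+3\eps+O(\eps^2)$ and $1+4\eps+O(\eps^2)$. The previous lower bound, from \citet{shah}, was a loss of $1+(1-1/\Har_k)\eps$ on the instance of \citet{av}. We do not determine the exact leading constant for $\eps>0$: a factor $1+\eps$ remains between Theorems~\ref{thm:main} and~\ref{thm:lower}.

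\begin{algorithm}[t]
\caption{$\eps$-noisy $k$-means++}\label{alg:noisy}
\begin{algorithmic}[1]
\State $C_0\gets\emptyset$, and let $p_\emptyset$ be the uniform distribution on $X$.
\For{$j=0,\dots,k-1$}
\State The adversary picks a distribution $q$ on $X$ with $(1-\eps)p_{C_j}\le q\le(1+\eps)p_{C_j}$ pointwise.
\State Draw $Y_{j+1}\sim q$ and set $C_{j+1}\gets C_j\cup\{Y_{j+1}\}$.
\EndFor
\State \Return $C_k$
\end{algorithmic}
\end{algorithm}

\subsection{Discussion on our techniques and related work}

We use the framework of \citet{dasgupta}. A round is wasted if it samples an optimal cluster that already contains a center, and each wasted round is charged the average cost of the clusters still uncovered. Noise can inflate the probability of a wasted round, the cost of a covered cluster, and the average cost of the uncovered clusters. The coefficient $2r^2=(1+\eps)\cdot(1+r)\cdot r$ has one factor for each.

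The last effect is described by a sampling game studied by \citet{bers}, \citet{gor} and \citet{shah}. We use Shah's high-low statistic, with two changes. Its gap can be narrowed from $r^2$ to $r$. Also, its integral over all thresholds is a supermartingale, and we use this integral as the \emph{price} of a wasted round in place of the average cost.

For the covered clusters we follow the plan by which \citet{reddy} obtains $R_k(0)\le2\Har_{k-2}+5$. A bad first center is repaired by a later sample near the centroid. The triangle inequality balances the excess of far points against the deficit of near points and the cost of waiting for a repair. These ideas, and the induction that pays for the wait, are Reddy's. We give a complete proof under noise. It uses the new price, a threshold between near and far points that depends on $r$, and a repair estimate that holds even though the adversary can slow the repairing points.

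For large noise we analyze the game using only the upper bound on the sampling probabilities. Light elements need time to disappear, and this limits the growth of the average weight to $O(\log k)$. We use exponential clocks for this step; they also appear in the work of \citet{mrs}.

The lower bounds rest on a ladder of weight classes, in which each class in turn supplies the probability mass needed to shelter the heavier ones. We embed the ladder using far-away singletons, as in \citet{reddy} and \citet{kn}, and a cluster with one outlier, as in \citet{mrs}.

\section{The Sampling Game}\label{sec:game}

\begin{definition}[Sampling game]
The game starts with $n$ elements of positive weight, whose average weight is $\rho$. For $u=n,n-1,\dots,1$, an adversary who knows the history may lower the weights $w(A)$ of the $u$ survivors, keeping them positive. Let $W_u$ be the resulting total weight. The adversary then chooses a distribution $\pi$ on the survivors, and an element drawn from $\pi$ is deleted. The distribution $\pi$ is
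\begin{enumerate}
\item \emph{$r$-balanced} if $\pi(A)/w(A)\le r\,\pi(B)/w(B)$ for all survivors $A,B$;
\item \emph{$\beta$-capped} if $\pi(A)\le\beta\,w(A)/W_u$ for every survivor $A$.
\end{enumerate}
\end{definition}

In our application the elements are uncovered optimal clusters and the weights are their current costs. Suppose that $\eps<1$, and condition a round of Algorithm~\ref{alg:noisy} on sampling from a given family of such clusters. The law of the sampled cluster is then $r$-balanced, because the normalizing constant cancels from the definition. It is this cancellation that lets us work with a gap of $r$.

\section{Improved Analysis of the Sampling Game}\label{sec:improved}

\subsection{A price for the balanced game}

Let $r<\infty$, and let $S$ be a finite weighted set. For $t>0$, call an element \emph{high} if its weight is at least $rt$ and \emph{low} if its weight is less than $t$. If there are $h$ high and $\ell$ low elements, put $Z(t)=h/(h+\ell)$, with $Z(t)=0$ when $h=0$. Define the \emph{price}
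\[
\Lambda(S):=r\int_0^\infty Z(t)\,dt .
\]
The following proof is that of \citet{shah}, with the narrower gap.

\begin{theorem}\label{thm:price}
Let $S$ have average weight $\rho$, where $\rho=0$ if $S$ is empty.
\begin{enumerate}
\item[(a)] $\rho\le\Lambda(S)\le r\rho$.
\item[(b)] Lowering weights does not increase $\Lambda(S)$.
\item[(c)] If $A$ is drawn from an $r$-balanced distribution on $S$, then $\E[\Lambda(S\setminus\{A\})]\le\Lambda(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N(t)$ be the fraction of elements of weight at least $t$. Then $N(rt)\le Z(t)\le N(t)$ and $\int_0^\infty N(t)\,dt=\rho$, which gives (a). Lowering weights can only decrease $h$ and increase $\ell$, which gives (b).

For (c), fix $t$. If $h=0$ or $\ell=0$, no deletion increases $Z(t)$. Otherwise, the expected change in $Z(t)$ is
\[
\frac{h\,\pi(\mathrm{low})-\ell\,\pi(\mathrm{high})}{(h+\ell)(h+\ell-1)} .
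\]
Since $\pi$ is $r$-balanced, every high element is at least as likely as every low element, so this is nonpositive. Now integrate over $t$.
\end{proof}

\subsection{The capped game}

\begin{theorem}\label{thm:capped}
Let $2\le\beta\le4$. If every distribution in the game is $\beta$-capped, then
\[
\E\Bigl[\max_{1\le u\le n}W_u/u\Bigr]=O\bigl(\rho\,(1+\ln n)^{\beta-1}\bigr),
\]
with an absolute implied constant.
\end{theorem}

\paragraph{Proof idea.}
Let the step with $u$ survivors take time $1/W_u$, and put $t_{i,m}=\sum_{u=m+1}^i1/W_u$. Each element disappears at rate at most $\beta$ times its weight. Hence passing from $i$ survivors to $m$ should take time at least about $\frac{i}{\beta W_i}\ln(i/m)$. This is a differential inequality for $t_{i,m}$ as a function of $i$. It prevents the last steps from being very short, and so prevents $W_m$ from being very large.

\medskip
Write $y=\ln(i/m)$. Call the pair $(i,m)$ \emph{fast} if $y\ge16$ and
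\[
t_{i,m}<\frac{i}{\beta W_i}\,(y-2\sqrt y).
\]

\begin{lemma}\label{lem:fast}
A pair $(i,m)$ is fast with probability at most $(y+1)\exp(-me^{\sqrt y}/8)$.
\end{lemma}

\begin{proof}
Assume $y\ge16$, and condition on the history up to the choice of weights $w$ in the step with $i$ survivors. Run the remaining steps in continuous time, letting step $u$ last $\xi_u/W_u$. Here the $\xi_u$ are standard exponential variables, independent of each other and of the game. Let $t^*$ be the time needed to reach $m$ survivors, and put $\theta=\frac{i}{\beta W_i}(y-\sqrt y)$.

Each element $A$ is deleted at rate at most $\beta w(A)$, so its deletion can be realized by thinning an independent Poisson process of that rate. The number of survivors at time $\theta$ therefore dominates a sum of independent Bernoulli variables with means $e^{-\beta w(A)\theta}$. By Jensen's inequality this sum has mean at least $ie^{-\beta\theta W_i/i}=me^{\sqrt y}\ge2m$. The Chernoff bound gives $\Pr[t^*\le\theta]\le\exp(-me^{\sqrt y}/8)$.

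Given the whole game, $t^*$ has mean $t_{i,m}$. If $(i,m)$ is fast, then $(1+1/y)\,t_{i,m}\le\theta$, so Markov's inequality gives $t^*\le\theta$ with conditional probability at least $1/(y+1)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capped}]
Let $\Xi=e^{16}+\sum_{(i,m)\text{ fast}}i/m$. We have $me^{\sqrt y}\ge(m+e^{\sqrt y})/2$ and $e^y(y+1)\exp(-e^{\sqrt y}/16)=O(e^{-2y})$. Hence Lemma~\ref{lem:fast} gives
\[
\E[\Xi]\le e^{16}+O(1)\sum_{m\ge1}e^{-m/16}\sum_{i>m}(m/i)^2=O(1).
\]
It remains to show that $W_m/m=O(\Xi\rho(1+\ln n)^{\beta-1})$ for every $m$ and every outcome.

If $n\le\Xi m$, then $W_m/m\le n\rho/m\le\Xi\rho$. Otherwise put $i^*=\lfloor\Xi m\rfloor$, $y_i=\ln(i/m)$ and $Y=y_n$. For $i^*<i\le n$ we have $y_i>16$, and $(i,m)$ is not fast. Therefore
\[
t_{i,m}-t_{i-1,m}=\frac1{W_i}\le\eta_i\,t_{i,m},\qquad\text{where }
\eta_i:=\frac{\beta}{i(y_i-2\sqrt{y_i})}\le\frac1{2i}.
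\]
The $\eta_i$ are decreasing, so
\[
\sum_{i^*<i\le n}\eta_i\le1+\beta\int_{16}^Y\frac{dy}{y-2\sqrt y}\le1+\beta\ln Y .
\]
Also $\sum\eta_i^2\le1$ and $-\ln(1-\eta_i)\le\eta_i+\eta_i^2$. It follows that $t_{i^*,m}\ge e^{-2}Y^{-\beta}t_{n,m}$. Since $(n,m)$ is not fast, $t_{n,m}\ge Y/(8\rho)$. Finally, $W_u\ge W_m$ for $u\ge m$, so $t_{i^*,m}\le\Xi m/W_m$. Combining these three bounds gives $W_m/m\le8e^2\,\Xi\rho\,Y^{\beta-1}$.
\end{proof}

\section{Potential Analysis for Noisy $k$-Means++}\label{sec:potential}

Fix an optimal partition of $X$ into $k$ nonempty clusters. By conditioning on its private randomness, we may assume that the adversary is deterministic. Let $\F_j$ be the history after round $j$. A round \emph{hits} the cluster containing its sample. A cluster is \emph{covered} once it has been hit, and a round that hits a covered cluster is \emph{wasted}.

Let $\U_j$ be the family of clusters uncovered after round $j\ge1$, with weights $\phi(A,C_j)>0$ and average weight $\rho_j$. Let $I_j$ indicate that round $j$ is wasted, and put $M_j=I_1+\dots+I_j$. Then $|\U_j|=k-j+M_j$. Let $\psi_P$ be the cost of a cluster $P$ just after its first hit, or $0$ if $P$ is never hit, and put $\Psi=\sum_P\psi_P$. The covered clusters never cost more than $\Psi$ in total, so
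\begin{equation}\label{eq:split}
\phi(X,C_k)\le\Psi+M_k\rho_k .
\end{equation}

We use the centroid identity $\phi(P,\{y\})=\opt_1(P)+|P|\,\|y-\mu(P)\|^2$, where $\mu(P)$ is the centroid of $P$. We also use the following result.

\begin{lemma}[\citealp{mrs}]\label{lem:five}
Let $C$ be a nonempty set of centers, and let $P$ be a finite set with $\phi(P,C)>0$. If $y\in P$ is drawn with probability $\phi(y,C)/\phi(P,C)$, then $\E[\phi(P,C\cup\{y\})]\le5\,\opt_1(P)$.
\end{lemma}

\begin{lemma}\label{lem:first}
For every cluster $P$ and $0\le\eps\le1$, we have $\E[\psi_P]\le5\min\{r,2k\}\,\opt_1(P)$. The same bound holds conditionally on $Y_1\notin P$.
\end{lemma}

\begin{proof}
Consider a round that starts with $P$ uncovered, with exact distribution $p$ and noisy distribution $q$. It contributes at most $5\lambda p(P)\opt_1(P)$ to the expectation. This follows from Lemma~\ref{lem:five}, or from the centroid identity in the first round. Now $\lambda p(P)\le2$, and $\lambda p(P)\le r\,q(P)$ if $\eps<1$. There are $k$ rounds, and at most one of them is the first hit of $P$.
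\end{proof}

\subsection{Charging the wasted rounds}

Until Section~\ref{sec:large}, assume $\eps<1$. Write $\Lambda_j=\Lambda(\U_j)$.

\begin{lemma}\label{lem:charge}
$\E[M_k\rho_k]\le\sum_{j=1}^{k-1}\E[I_{j+1}\Lambda_j]$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:price}. If round $j+1$ is wasted, then $M_{j+1}\Lambda_{j+1}\le(M_j+1)\Lambda_j$. Conditionally on $\F_j$ and on the round not being wasted, $M_{j+1}=M_j$ and $\Lambda_{j+1}$ has mean at most $\Lambda_j$. Sum over $j$, and use $M_1=0$ and $\rho_k\le\Lambda_k$.
\end{proof}

We bound this sum one cluster at a time. A singleton cluster has $\psi_P=0$ and is never hit twice. So fix a cluster $P$ with $|P|\ge2$, and rescale so that $\opt_1(P)=1$. Put
\[
L_j=\Lambda(\U_j\setminus\{P\}),
\]
and say that $P$ \emph{pays} $L_j$ if round $j+1$ hits it. If $P$ is covered, then $L_j=\Lambda_j$. Hence the share of $P$ in Lemma~\ref{lem:charge} is the total paid for all its hits except the first.

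Consider the state after round $j\ge1$, with $m=k-j$ rounds left. Write $T=\phi(X,C_j)$ and $v=\phi(P,C_j)$, and let $q$ be the distribution of the next sample. By Theorem~\ref{thm:price}, a hit on $P$ does not increase $L_j$, and for every $Q\subseteq P$ with $q(Q)<1$,
\begin{equation}\label{eq:super}
\E[L_{j+1}\mid\F_j,\ Y_{j+1}\notin Q]\le L_j .
\end{equation}
Since $|\U_j|\ge m$, the same theorem gives
\begin{equation}\label{eq:clock}
L_j\le\frac{r}{m}(T-v)\ \text{ if $P$ is covered and $m\ge1$},\qquad
L_j\le\frac r{m-1}(T-v)\ \text{ if }m\ge2 .
\end{equation}

Let $F_j$ be the expected total that $P$ pays after round $j$, given $\F_j$. Let $G_j$ be the same quantity with the first of these payments omitted. Backward induction using \eqref{eq:super} with $Q=P$ shows that the omitted payment has mean at most $L_j$. Thus
\begin{equation}\label{eq:restart}
F_j\le L_j+G_j .
\end{equation}

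For $y\in P$, put $s(y)=|P|\,\|y-\mu(P)\|^2$. Then $s$ has average $1$ over $P$, and $\phi(P,\{y\})=1+s(y)$. Define
\[
c_m=r\Har_m,\qquad\kappa=\lambda(1+r)=2r .
\]
If $y\in P$ is a center, then a round that starts with $i$ rounds left contributes at most $\lambda(1+s(y))\,r/i$ to $F_j$, by \eqref{eq:clock}. Hence
\begin{equation}\label{eq:frozen}
F_j\le\lambda(1+s(y))\,c_m=\kappa c_m+\lambda(s(y)-r)\,c_m\qquad\text{if }y\in P\cap C_j .
\end{equation}

\subsection{Repairing a bad center}

Call $z\in P$ \emph{inner} if $s(z)\le r$, and let $Q\neq\emptyset$ be the set of inner points. The other points of $P$ are \emph{outer}. An inner point $z$ has deficit $b(z)=r-s(z)$, and an outer point $y$ has excess $a(y)=s(y)-r$. Since $s$ has average $1$ and $\sum a\le|P|$,
\begin{equation}\label{eq:balance}
\sum_{z\text{ inner}}b(z)=\sum_{y\text{ outer}}a(y)+(r-1)|P|\ge r\sum_{y\text{ outer}}a(y).
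\end{equation}
For an outer point $y$, put $K(y)=\phi(Q,\{y\})>0$. For $L>0$ and $c\ge0$, define
\begin{equation}\label{eq:f}
\theta_y(L,c)=\frac{2L}{2L+\lambda K(y)c},\qquad
f_y(L,c)=\lambda\,a(y)\,c\,\theta_y=\frac{2a(y)L}{K(y)}\,(1-\theta_y),
\end{equation}
and set $f_y(0,c)=0$. The function $f_y$ is nondecreasing in both arguments and concave in $L$. It will replace the last term of \eqref{eq:frozen}, accounting for the chance that an inner point is sampled later. We first show that the deficits cancel most of it.

\begin{lemma}\label{lem:cancel}
In every state with $m\ge1$, and for all $L,c\ge0$,
\[
\sum_{y\text{ outer}}q(y)f_y(L,c)-\lambda c\sum_{z\text{ inner}}q(z)b(z)\le\frac{2\lambda L}{T}.
\]
\end{lemma}

\begin{proof}
We may assume that $L,c>0$ and that an outer point exists. Write $\phi(x)=\phi(x,C_j)$. For $y$ outer and $z$ inner, the triangle inequality and Cauchy--Schwarz give
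\[
\phi(y)\le\frac{\phi(z)}{\theta_y}+\frac{\|y-z\|^2}{1-\theta_y}.
\]
Multiplying by $f_y$ and using both expressions in \eqref{eq:f}, we get
\[
\phi(y)f_y\le a(y)\Bigl(\lambda c\,\phi(z)+\frac{2L\|y-z\|^2}{K(y)}\Bigr).
\]
Average over $z$ with weights proportional to $b(z)$, and sum over $y$. Since $b(z)\le r$, \eqref{eq:balance} yields
\[
\sum_y\phi(y)f_y\le\frac{\sum a}{\sum b}\Bigl(\lambda c\sum_zb(z)\phi(z)+2rL\Bigr)
\le\frac{\lambda c}{r}\sum_zb(z)\phi(z)+2L .
\]
Finally, $q(y)\le\lambda\phi(y)/T$ and $q(z)\ge(\lambda/r)\phi(z)/T$.
\end{proof}

\begin{lemma}\label{lem:repair}
In every state after a round $j\ge1$, with $m=k-j$:
\begin{enumerate}
\item[(a)] if $m\ge1$, then $G_j\le\kappa c_{m-1}$;
\item[(b)] if an outer point $y$ is a center, then $F_j\le\kappa c_m+f_y(L_j,c_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=0$ is trivial. For $m\ge1$ we prove (a) and then (b). Write $L=L_j$.

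\emph{Proof of (a).} If $m=1$, then $G_j=0$. Let $m\ge2$. If the next round misses $P$, then $G_{j+1}\le\kappa c_{m-2}$. If it samples an inner point $z$, then $F_{j+1}\le\kappa c_{m-1}-\lambda b(z)c_{m-1}$ by \eqref{eq:frozen}. If it samples an outer point $y$, then $F_{j+1}\le\kappa c_{m-1}+f_y(L,c_{m-1})$ by induction. Lemma~\ref{lem:cancel} therefore gives
\[
G_j\le\kappa c_{m-1}+\frac{2\lambda L}T-(1-q(P))\,\frac{\kappa r}{m-1}.
\]
We have $1-q(P)\ge(1-\eps)(T-v)/T$ and $(1-\eps)\kappa=2\lambda$. By \eqref{eq:clock}, the subtracted term is thus at least $2\lambda L/T$.

\emph{Proof of (b).} Write $a=a(y)$ and $K=K(y)$. Let $f,\theta$ be the values of $f_y,\theta_y$ at $(L,c_m)$, and let $f',\theta'$ be their values at $(L,c_{m-1})$. If $f\ge L$, the claim follows from (a) and \eqref{eq:restart}. So assume $f'\le f<L$.

Split $v=\vin+\vout$ into the costs of the inner and outer points. Since $y$ is a center,
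\[
0\le\vin\le K,\qquad0\le\vout\le1+r+a-K .
\]
If the next sample is inner, then $F_{j+1}\le\kappa c_{m-1}$ by \eqref{eq:frozen}. Conditionally on the opposite event, $F_{j+1}$ has mean at most $\kappa c_{m-1}+f'$, by induction, \eqref{eq:super} and Jensen's inequality. Therefore
\begin{align*}
F_j&\le\kappa c_{m-1}+f'+q(Q)(L-f')+q(P\setminus Q)L\\
&\le\kappa c_{m-1}+f'+\frac{\lambda L}{T}\bigl((1-f'/L)\,\vin+\vout\bigr).
\end{align*}
Put $\delta=c_m-c_{m-1}=r/m$ and $\eta=\delta/L$. By \eqref{eq:clock}, $L/T\le\delta/(1+\eta v)$. From \eqref{eq:f} and $\lambda\le2$,
\[
f-f'=\lambda\delta a\theta\theta',\qquad
\frac1\theta=\frac1{\theta'}+\frac{\lambda\eta K}2\le\frac{1+\eta K}{\theta'} .
\]
So it suffices to prove
\begin{equation}\label{eq:goal}
\frac{(1-f'/L)\,\vin+\vout}{1+\eta(\vin+\vout)}\le1+r+a\theta\theta' .
\end{equation}
The left side is increasing in $\vout$, and is monotone in $\vin$ because it is a ratio of affine functions. We may thus take $\vout=1+r+a-K$ and $\vin\in\{0,K\}$.

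If $\vin=0$, the left side is at most $1+r+a-K$. The assumption $f<L$ says that $2a(1-\theta)<K$. Hence $a-K<a(2\theta-1)\le a\theta^2\le a\theta\theta'$, as required.

If $\vin=K$, the numerator is $1+r+a(2\theta'-1)\le1+r+a\theta'^2$, and the denominator is at least $1+\eta K$. Since $\theta'/(1+\eta K)\le\theta$, \eqref{eq:goal} holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:split} and Lemma~\ref{lem:charge}, it suffices to bound, for each $P$, the expectation of $\psi_P$ plus the payments for all hits but the first. We keep the scaling $\opt_1(P)=1$.

Given $Y_1\notin P$, Lemmas~\ref{lem:first} and~\ref{lem:repair}(a) bound this expectation by $5r+2r^2\Har_{k-2}$. Given $Y_1\in P$, the law of $Y_1$ is at most $r$ times the uniform law on $P$, so $s(Y_1)$ has mean at most $r$. The centroid identity and \eqref{eq:frozen} then give the bound $1+r+2r^2\Har_{k-1}$. Both bounds are at most $r^2(2\Har_{k-2}+5)$. Undo the scaling and sum over $P$.
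\end{proof}

\subsection{Large noise}\label{sec:large}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:range}]
For $r\le\ln k$, the bound follows from Theorem~\ref{thm:main}. It remains to show that $R_k(\eps)=O(\min\{r,k\}\ln^2k)$ for every $\eps\le1$.

Put $\zeta=1/(4(1+\ln k))$. Let $\sigma$ be the first round after which the covered clusters carry at least a $\zeta$ fraction of the total cost, or $\sigma=k$ if there is no such round. If $\sigma<k$, the final cost is at most $\Psi/\zeta$. Together with \eqref{eq:split}, this gives in all cases
\[
\phi(X,C_k)\le\Psi/\zeta+M_\sigma\rho_\sigma .
\]

Each round from $2$ to $\sigma$ is wasted with conditional probability at most $2\zeta$. Given that it is not wasted, the law of the newly covered cluster is therefore $\beta$-capped, where
\[
\beta=\frac2{1-2\zeta}\le2+\frac{2}{1+\ln k}.
\]
For this $\beta$ we have $(1+\ln k)^{\beta-1}=O(\ln k)$. Starting from any round $j+1\le\sigma$, the uncovered clusters thus play a capped game. After round $\sigma$ we continue that game by exact sampling with frozen weights. Theorem~\ref{thm:capped} gives $\E[\rho_\sigma\mid\F_{j+1}]\le O(\ln k)\,\rho_{j+1}$ on the event $j<\sigma$.

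A wasted round does not increase the average, so
\[
\E[M_\sigma\rho_\sigma]\le O(\ln k)\sum_{j=1}^{k-1}\E[I_{j+1}\rho_j].
\]
Given $\F_j$, round $j+1$ is wasted with probability at most twice the covered cost divided by $\phi(X,C_j)$. Moreover, $\rho_j\le\phi(X,C_j)/(k-j)$. Hence $\E[I_{j+1}\rho_j]\le2\E[\Psi]/(k-j)$. Altogether $\E[\phi(X,C_k)]=O(\ln^2k)\,\E[\Psi]$, and Lemma~\ref{lem:first} completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section the weights in the game are never lowered. A random deletion order is \emph{admissible} if, given the earlier deletions, each of the $u$ survivors $A$ is deleted next with probability between $(1-\eps)w(A)/W_u$ and $(1+\eps)w(A)/W_u$. Its \emph{value} is
\[
\Gamma=\E\Bigl[w_{\mathrm{last}}\sum_{u}\frac1{W_u}\Bigr],
\]
where $w_{\mathrm{last}}$ is the weight of the last survivor. We first turn an admissible order into a Euclidean instance, and then construct orders of large value.

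\subsection{From the game to a Euclidean instance}

For an integer $g\ge1$, put
\[
\chi_g=1+\frac\lambda3\sum_{j=0}^{g-1}\Bigl(1-\frac{1-\eps}3\Bigr)^j .
\]
If $\eps<1$, then $\chi_g\to1+r$ as $g\to\infty$. Also $\chi_g\ge\frac29\min\{g,r/2\}$, because each term with $j(1-\eps)\le1$ is at least $2/3$.

\begin{lemma}\label{lem:embed}
Suppose that an admissible order on $n$ elements has value $\Gamma$, and that $k\ge n+2g+2$. Then $R_k(\eps)\ge\lambda\chi_g\Gamma$.
\end{lemma}

\begin{proof}
\emph{Construction.} We allow repeated points for the moment. Place $N_0$ points at the origin, which we call the hub. Place the following groups in mutually orthogonal subspaces:
\begin{enumerate}
\item one \emph{target} of squared norm $Dw(A)$ for each element $A$, each on its own axis;
\item $2g$ \emph{decoys} of squared norm $D'$, each on its own axis;
\item a cluster $P$, consisting of a \emph{core} of $N-1$ copies of a vector of squared norm $gD'/N$, and an \emph{outlier} obtained by adding an orthogonal unit vector to it;
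\item $k-n-2g-2$ padding points of squared norm $D''$, each on its own axis.
\end{enumerate}
There are $k+1$ distinct locations, and $0<\opt_k\le1$. We let $N_0,D'',D',D,N$ tend to infinity, in this order. Costs are nonnegative, so we may discard exceptional runs when bounding the expectation from below. The adversary samples exactly unless stated otherwise.

In the limit, the hub is sampled first and the padding points next. From then on, every uncovered point is served by the hub. The next $2g+1$ rounds cover the decoys and $P$.

\emph{Biasing the first hit.} Consider the first $g$ of these $2g+1$ rounds, for as long as $P$ is uncovered. After $j$ decoys have been sampled, the exact probability of $P$ tends to $p_j=g/(3g-j)\in[1/3,1/2)$. The adversary multiplies the probability of the outlier by $1+\eps$, that of the core by $1-\eps$, and all others by a common normalizing factor. This is allowed because $p_j<1/2$.

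The cost $\psi$ of $P$ after its first hit is $N-1$ if the outlier is sampled, and $1$ otherwise. Hence
\[
\liminf_{N\to\infty}\E[\psi]\ge1+\lambda\sum_{j<g}p_j\prod_{i<j}\bigl(1-(1-\eps)p_i\bigr)\ge\chi_g .
\]
For $\eps<1$, the last inequality holds because the middle expression equals $1+r\bigl(1-\prod_{i<g}(1-(1-\eps)p_i)\bigr)$, which increases with each $p_i$. For $\eps=1$ it is immediate.

\emph{Wasting a round.} Now $n$ rounds and $n$ targets remain. Write the conditional probabilities of the admissible order as $(1+\eps b_A)w(A)/W_u$, with $|b_A|\le1$ and $\sum_Ab_Aw(A)=0$. Let $p_0=O(1/D)$ be the current exact probability of $P$, and put $\vartheta=p_0/(1-p_0)$. The adversary multiplies the probability of $P$ by $1+\eps$, and that of target $A$ by $1+\eps((1-\vartheta)b_A-\vartheta)$. This is a valid distribution, and it converges to the admissible one as $D\to\infty$.

With $u$ targets left, $P$ is hit again with probability $(1+o(1))\lambda\psi/(DW_u)$. After such a hit, $P$ has cost zero, the adversary continues the order, and the last target is left uncovered at cost $Dw_{\mathrm{last}}$. Summing over $u$ and over the finitely many orders, the expected final cost is at least $\lambda\,\E[\psi]\,\Gamma$ in the limit.

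\emph{Distinct points.} Separate the repeated points by a small perturbation. In each round the adversary above uses a distribution $(1+\eps b)p$, where $|b|\le1$ and $b$ has mean zero under $p$. On the perturbed instance, replace $b$ by $(b-\bar b)/(1+|\bar b|)$, where $\bar b$ is its mean under the perturbed $D^2$-distribution. This rule is valid. The expected cost and $\opt_k$ converge as the perturbation vanishes.
\end{proof}

\subsection{A ladder of weights}

We want the light elements to dominate for a long time, so that $\sum_u1/W_u$ is large, and yet a heavy element to survive to the end. The adversary can slow down the heavy elements only while they are a minority of the total weight. We therefore use many weight classes, which are activated from the lightest to the heaviest.

\begin{lemma}\label{lem:ladder}
Let $0<\eps\le1$, $1<\alpha\le1+\eps$ and $0<\delta<1$. Let $i_0$ be a sufficiently large integer, depending only on $\delta$ and on a positive lower bound for $\alpha-1$. For an integer $J>i_0$, put
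\[
\gamma=\alpha(1-\eps)<1,\qquad V=(J/i_0)^{2\alpha-2},\qquad B=J^2\Bigl(2+\frac{4\gamma V}{1-\gamma}\Bigr).
\]
For every $n\ge e^B$, there is an admissible order on at most $n$ weighted elements with
\[
\Gamma\ge(1-\delta)\,\frac{\ln n-B}{\gamma+4/V}.
\]
\end{lemma}

\begin{proof}
\emph{Weights.} Put $\tau_{i_0}=1$. For $i>i_0$, define
\[
x_i=2i-1-\sqrt i,\qquad v_i=\frac{i^2}{\alpha\tau_{i-1}},\qquad
\tau_i=\tau_{i-1}+\frac{x_i}{(1+1/i)v_i},
\]
and put $v_{i_0}=v_{i_0+1}=(i_0+1)^2/\alpha$. Then $\tau_i/\tau_{i-1}=1+2\alpha/i+O(i^{-3/2})$. For large $i_0$, it follows that the $v_i$ are nonincreasing and that
\begin{equation}\label{eq:asym}
\tau_i\le2(i/i_0)^{2\alpha},\qquad
\tfrac12(i_0/i)^{2\alpha-2}\le v_i/v_{i_0}\le2(i_0/i)^{2\alpha-2}.
\end{equation}
Let $h=\gamma v_{i_0}/(1-\gamma)$. For $i_0\le i\le J$, the elements of class $i$ have weight $h+v_i$. The largest weight is $w^*=h+v_{i_0}$, and $h=\gamma w^*$. With $\omega=h+(1+1/J)v_J$, \eqref{eq:asym} gives
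\begin{equation}\label{eq:overhead}
\omega/w^*\le\gamma+4/V,\qquad J^2+h\tau_J+\ln(6J^4)\le B .
\end{equation}
Define $\tau^*\ge\tau_J$ by $\omega(\tau^*-\tau_J)=\ln\frac n{2J}-J^2-h\tau_J$. Class $J$ has $\lceil n/(2J)\rceil$ elements, and each class $i<J$ has $\lceil e^{i^2+h\tau^*}\rceil$ elements. No class is larger than class $J$, so there are at most $n$ elements in all.

\emph{Clocks.} Let the remaining time $\tau$ run down from $\tau^*$ to $0$. Phase $J$ is the interval $[\tau_{J-1},\tau^*]$, phase $i$ is $[\tau_{i-1},\tau_i]$ for $i_0<i<J$, and phase $i_0$ is $[0,1]$. Delete the elements independently, an element of class $i$ at rate $h+bv_i$, where
\[
b=\begin{cases}
0&\text{before phase }i,\\
1+1/i&\text{during phase }i\quad(b=1\text{ if }i=i_0),\\
\alpha&\text{after phase }i.
\end{cases}
\]
For large $i_0$, each rate is between $\gamma$ and $\alpha$ times the weight of the element. Suppose that, at some time,
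\begin{equation}\label{eq:valid}
\text{the total rate of the survivors is at least their total weight.}
\end{equation}
Then each normalized rate is between $\gamma/\alpha=1-\eps$ and $\alpha\le1+\eps$ times the normalized weight. We follow the clocks until \eqref{eq:valid} first fails or $\tau=0$, and afterwards use rates equal to the weights. Given the earlier deletions, the law of the next one is a mixture of distributions satisfying the noise constraint. So the resulting order is admissible.

\emph{The good event.} Under the unmodified clocks, let $\nu_i(\tau)$ be the expected number of survivors in class $i$. Since $i^2-x_i=(i-1)^2+\sqrt i$ and $\alpha v_i\tau_{i-1}=i^2$,
\begin{align*}
\nu_i(\tau)&\le2e^{i^2+h\tau}&&\text{if $i<J$ or $\tau\le\tau_J$},\\
\nu_i(\tau)&\ge e^{(i-1)^2+\sqrt i+h\tau}&&\text{during phase $i$, for }i>i_0,\\
\nu_i(0)&\le2e^{-x_i}&&\text{for }i>i_0,
\end{align*}
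and $\nu_{i_0}(0)\ge e^{i_0^2-v_{i_0}}$. The number of survivors in class $i$, divided by $\nu_i(\tau)$, is a nonnegative martingale of mean $1$ and variance at most $1/\nu_i(\tau)$. Consider the event that, for every $i$:
\begin{enumerate}
\item class $i$ always has at most $i^2\nu_i(\tau)$ survivors;
\item class $i$ has at least $\nu_i(\tau)/2$ survivors until the end of phase $i$;
\item class $i$ is empty at $\tau=0$ if $i>i_0$.
\end{enumerate}
By Doob's maximal inequalities and Markov's inequality, this event fails with probability at most
\[
\sum_{i\ge i_0}i^{-2}+4e^{v_{i_0}-i_0^2}+\sum_{i>i_0}\bigl(4e^{-(i-1)^2}+2e^{-x_i}\bigr),
\]
which is at most $\delta$ for large $i_0$. Assume from now on that the event holds.

During phase $i>i_0$, the sum of the $v$-values of the survivors in classes below $i$ is at most $2i^3v_{i_0}e^{(i-1)^2+h\tau}$. The corresponding sum over class $i$ is at least $\frac12v_ie^{(i-1)^2+\sqrt i+h\tau}$. By \eqref{eq:asym}, the ratio of these sums is at most $4i^5e^{-\sqrt i}\le1/i$. The surplus rate of class $i$ therefore covers the shortfall of the waiting classes, and \eqref{eq:valid} holds. In phase $i_0$ it holds because $b\ge1$ for every survivor. Thus the clocks are followed until $\tau=0$. At that time only class $i_0$ is nonempty, so $w_{\mathrm{last}}=w^*$.

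\emph{The value.} During phase $J$, the same comparison gives $W_u\le\omega u$. This phase begins with at least $n/(2J)$ survivors and ends with at most $2J^3e^{J^2+h\tau_J}$. By \eqref{eq:overhead}, $\sum_u1/W_u\ge(\ln n-B)/\omega$. Multiplying by $w^*$ and by the probability of the good event proves the lemma.
\end{proof}

\subsection{Completing the proofs}

For $k\ge12$, we apply Lemma~\ref{lem:embed} with $g=\lfloor k/4\rfloor$ and Lemma~\ref{lem:ladder} with $n=\lfloor k/3\rfloor$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\alpha,\delta,i_0,J$, and let $k\to\infty$. The two lemmas give
\[
\liminf_{k\to\infty}\frac{R_k(\eps)}{\ln k}\ge\frac{(1-\delta)(1+\eps)(1+r)}{\alpha(1-\eps)+4/V}.
\]
Now let $J\to\infty$, so that $V\to\infty$. Then let $\delta\to0$ and $\alpha\to1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:range}]
Put $\ell=\min\{r,\ln k\}$, and let $\ell_0$ be a sufficiently large absolute constant. If $\ell\le\ell_0$, then $\min\{r,k\}\,\ell$ is bounded. The claim then follows from $R_k(\eps)\ge R_k(0)\ge2\ln k$ \citep{av}.

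If $\ell>\ell_0$, note that $1-\eps\le2/\ell$, and take
\[
\alpha=2-2/\ell,\qquad\delta=1/2,\qquad J=\lfloor\sqrt{\ell/100}\rfloor .
\]
Since $\alpha\ge3/2$, we may take $i_0$ to be an absolute constant, and then $J>i_0$. We have $\gamma\le4/\ell\le1/2$ and $V=(J/i_0)^{2-4/\ell}$, so that $V\le\ell$ and $V=\Omega(\ell)$. Hence $B\le34J^2\le0.34\ln k$, and Lemma~\ref{lem:ladder} gives $\Gamma=\Omega(\ell\ln k)$. Since $\chi_g=\Omega(\min\{r,k\})$, Lemma~\ref{lem:embed} completes the proof.
\end{proof}

\section{Conclusion and Discussion}

We have determined the order of the approximation ratio of noisy $k$-means++ for every $k$ and every noise level, and shown that the sharp noiseless constant $2$ is stable under noise. For fixed $0<\eps<1$, the exact leading constant remains open; it lies between $2r^2/(1+\eps)$ and $2r^2$. There is room on both sides. Our adversary follows the same deletion order whether or not a round has been wasted. Our upper bound allows the costs of uncovered clusters to decrease in ways that Euclidean geometry may not permit.

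\end{document}
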